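\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Inverse scattering with the Yukawa potential]{A short proof of Sasaki's reconstruction formulas for the nonlinear Schr\"odinger equation with the Yukawa potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasaki recovered the strength and the range of a Yukawa interaction from the scattering operator of a three dimensional Hartree equation with an external Yukawa potential. We give a short, self-contained proof of his formulas. A single Duhamel estimate in $L^4(\R^{1+3})$ removes the external potential at large scales, and both formulas are then read off from one Fourier identity. The proof applies to every nonzero Schwartz test function and gives a rate of convergence.
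\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The subject of this note is the recovery, from scattering data, of the coefficients of the equation
\begin{equation}\label{NLS}
i\partial_t u+\Delta u-V_0u-(W\ast|u|^2)u=0,
\qquad (t,x)\in\R\times\R^3. \tag{NLS}
\end{equation}
The external potential and the interaction are both of Yukawa type,
\[
V_0=-Q_0\frac{e^{-\mu_0r}}{r},\qquad W=Q_1\frac{e^{-\mu_1r}}{r},\qquad r=|x|,
\]
with $Q_0,Q_1\in\R$ and $\mu_0,\mu_1>0$. Such potentials model Coulomb forces screened by a plasma. Throughout the paper we assume
\begin{equation}\label{RK}
\kappa:=|Q_0|/\mu_0<1 .
\end{equation}
The \emph{scattering operator} sends $\phi_-$ to $\phi_+$ when a solution $u$ of (\ref{NLS}) satisfies
\begin{equation}\label{asymp}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\phi_\pm\|_{L^2(\R^3)}=0 .
\end{equation}
The inverse problem asks for the four parameters in terms of this operator.

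Let us recall some earlier work. Strauss \cite{Strauss} recovered the coefficient of a power nonlinearity from the small amplitude limit of the scattering operator. Weder \cite{Weder} recovered a linear potential as well, and Watanabe \cite{Watanabe} treated convolution kernels of the form $c|x|^{-\sigma}$. For Hartree equations without an external potential, Sasaki--Watanabe \cite{SW} obtained the integral of the kernel by using widely spread data, and Sasaki \cite{S12} reconstructed exponentially decaying kernels. Campos--Killip--Murphy--Vi\c{s}an \cite{CKMV1,CKMV2} have recently proved uniqueness for a much larger class of kernels, again with no external potential. The problem for (\ref{NLS}) was solved by Sasaki \cite{S08}. Our aim is to simplify the proof of his main result, Theorem \ref{thm:main} below.

We use the following notation. The space $\Hs=L^2(\R^3)$ has norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, linear in the first entry. The norms of $L^q(\R^3)$ and $L^p(\R;L^q(\R^3))$ are $\|\cdot\|_q$ and $\|\cdot\|_{(p,q)}$, and $\F$ is the unitary Fourier transform in $x$. Note that $V_0,W\in L^q(\R^3)$ for $1\le q<3$. For $\lambda>0$ we write $\phi_\lambda(x)=\phi(x/\lambda)$ and
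\[
H(\lambda)=-\Delta+\lambda^2V_0(\lambda\,\cdot)
=-\Delta-\lambda Q_0\frac{e^{-\lambda\mu_0r}}{r},\qquad H=H(1).
\]
These operators are self-adjoint on the Sobolev space $H^2(\R^3)$ by the Kato--Rellich theorem. Finally, let
\[
F(u)=(W\ast|u|^2)u,\qquad Y=L^3(\R;L^{18/5}(\R^3)).
\]
By a solution of (\ref{NLS}) we mean a function $u\in C(\R;\Hs)\cap Y$ that satisfies $i\partial_t(e^{itH}u)=e^{itH}F(u)$ in integrated form.

The first two theorems provide the setting. They are known \cite{S08}, and we prove them in order to be self-contained.

\begin{theorem}\label{thm:direct}
The strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{it\Delta}$ exist and are unitary on $\Hs$. There is $\delta>0$ such that each $\phi_-\in\Hs$ with $\|\phi_-\|\le\delta$ determines exactly one solution $u$ of (\ref{NLS}) and one $\phi_+\in\Hs$ satisfying (\ref{asymp}).
\end{theorem}

We write $S_1(\phi_-)=\phi_+$.\footnote{The arXiv version of \cite[Theorem 1.1]{S08} has $18/7$ for $18/5$, and $e^{-it\Delta}$ for $e^{it\Delta}$. These are misprints: the proof there uses $e^{it\Delta}$, and the Strichartz estimate that it invokes requires the pair $(3,18/5)$.}

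\begin{theorem}\label{thm:linear}
For every $\phi\in\Hs$, $\varepsilon^{-1}S_1(\varepsilon\phi)\to\Omega_+^*\Omega_-\phi$ in $\Hs$ as $\varepsilon\to0$.
\end{theorem}

The linear scattering operator $\Omega_+^*\Omega_-$ determines $V_0$, by Enss--Weder \cite{EW}. This fact is not used in our proofs, but it explains why $H(\lambda)$ and
\[
S_F:=\Omega_+S_1\Omega_-^*
\]
may be treated as known. The main theorem recovers the remaining parameters.

\begin{theorem}\label{thm:main}
Assume (\ref{RK}), and let $\phi\ne0$ be a Schwartz function on $\R^3$.
\begin{enumerate}[(i)]
\item The ratio $Q_1/\mu_1^2$ is given by
\begin{equation}\label{recon1}
\frac{Q_1}{\mu_1^2}=
\frac{\displaystyle\lim_{\lambda\to\infty}i\lambda^4
\big\langle(S_F-\id)(\lambda^{-3}\phi_\lambda),\phi_\lambda\big\rangle}
{4\pi\|e^{it\Delta}\phi\|_{(4,4)}^4}.
\end{equation}
\item Let $Q_1\neq0$ and $b=|Q_1/\mu_1^2|^{1/2}$. For $\alpha\in\R$ and $j=1,2,\dots$, the quantities
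\begin{align*}
\Psi_1(\alpha)&=\int_\R\Big\langle\frac{\alpha e^{-\sqrt{|\alpha|}\,r}}{r}\ast
|e^{-itH(b)}\phi|^2,\ |e^{-itH(b)}\phi|^2\Big\rangle\,dt,\\
a&=\lim_{\varepsilon\to0}i\varepsilon^{-3}b^{-7}
\big\langle(S_F-\id)(\varepsilon\phi_b),\phi_b\big\rangle,\\
m_0&=\max\big\{m\in\mathbb Z_{\ge0}:\Psi_1(m)\le|a|\big\},\\
q_j&=\max\Big\{q\in\{0,1\}:
\Psi_1\Big(m_0+\sum_{k=1}^{j-1}\frac{q_k}{2^k}+\frac{q}{2^j}\Big)\le|a|\Big\}
\end{align*}
are well defined, and
\begin{equation}\label{recon2}
Q_1=\operatorname{sign}\Big(\frac{Q_1}{\mu_1^2}\Big)
\Big(m_0+\sum_{j=1}^\infty\frac{q_j}{2^j}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rem}
This contains \cite[Theorem 1.3]{S08}, where both $\phi$ and $(\Delta^2+1)^{-1}\phi$ are required to lie in $C_c^\infty(\R^3\setminus\{0\})$. Here $\phi$ may be a Gaussian, for example.
\end{rem}

The difficulty in Theorem \ref{thm:main} is to show that $V_0$ disappears from a quartic integral over all of space-time as $\lambda\to\infty$. The only earlier proof we know is that of \cite{S08}. It introduces translates $H(\lambda,y)$ of $H(\lambda)$ and proves convergence of their propagators at each fixed time, by means of resolvents and the Stone--Weierstrass theorem. It then builds an integrable majorant from dispersion, energy conservation and the sharp Sobolev constant, and passes to the limit first under the $t$-integral and then under the $y$-integral.

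We replace all of these steps by one estimate, Proposition \ref{prop:key}. It rests on the observation that the $L^{4/3}$ norm of $\lambda^2V_0(\lambda\,\cdot)$ is a constant times $\lambda^{-1/4}$. Duhamel's formula turns this into convergence in $L^4(\R^{1+3})$, which is exactly the norm in (\ref{recon1}).

The ingredients have precedents. Comparison of perturbed and free flows, when a symmetry makes the potential negligible, is familiar from concentration compactness; see Hong \cite{Hong} and Lafontaine \cite{Laf}. The small amplitude expansion goes back to Strauss \cite{Strauss}, and for $V_0=0$ its rescaled Fourier form appears in \cite{S12}. The monotonicity argument that ends the proof of (ii) is Sasaki's \cite{S08}.

The paper is arranged as follows. Section \ref{sec:direct} constructs the scattering operator. Section \ref{sec:prop} proves the comparison estimate, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. Like \cite{S08}, we use the decay estimate of Rodnianski--Schlag \cite{RS}. It is quoted in \cite{S08}, whereas we prove the case we need in Appendix \ref{app}. Thus the whole argument relies only on textbook results \cite{ReedSimon}. The separate result of \cite{S08} on the semi-relativistic equation is not considered here.

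\section{Direct Problem}\label{sec:direct}
The arguments of this section are standard. They start from the following estimate, proved in Appendix \ref{app}.

\begin{prop}\label{prop:decay}
Let $2\le p\le\infty$ and $1/p+1/p'=1$. For $f\in\Hs\cap L^{p'}(\R^3)$ and $t\ne0$,
\begin{equation}\label{decay}
\|e^{-itH}f\|_p\le(1-\kappa)^{-2}\,|t|^{-3(\frac12-\frac1p)}\|f\|_{p'} .
\end{equation}
\end{prop}

We also use the Hardy--Littlewood--Sobolev inequality on the line:
\begin{equation}\label{HLS}
\big\||t|^{-\gamma}\ast h\big\|_{L^q(\R)}\le C\|h\|_{L^p(\R)},
\qquad 1<p<q<\infty,\quad \gamma=1+\frac1q-\frac1p .
\end{equation}
For $p=18/5$ the decay rate in (\ref{decay}) is $|t|^{-2/3}$, and convolution with this function maps $L^{3/2}(\R)$ to $L^3(\R)$. The $TT^*$ argument therefore gives the first of the bounds
\begin{equation}\label{str}
\|e^{-itH}f\|_Y\le C_0\|f\|,\qquad
\Big\|\int_{-\infty}^te^{-i(t-s)H}G(s)\,ds\Big\|_Y\le C_0\|G\|_{(1,2)},
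\end{equation}
and the second follows by Minkowski's inequality. Next, $W\in L^{3/2}$, Young's inequality gives $L^{3/2}\ast L^{9/5}\subset L^{9/2}$, and $\frac29+\frac5{18}=\frac12$. Hence, by H\"older's inequality,
\begin{equation}\label{cubic}
\|F(u)-F(v)\|_{(1,2)}\le C\big(\|u\|_Y+\|v\|_Y\big)^2\|u-v\|_Y .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:direct} and \ref{thm:linear}]
For Schwartz $f$, the time derivatives of $e^{itH}e^{it\Delta}f$ and $e^{-it\Delta}e^{-itH}f$ have norms $\|V_0e^{it\Delta}f\|$ and $\|V_0e^{-itH}f\|$. Both are $O(|t|^{-3/2})$, by $V_0\in\Hs$ and (\ref{decay}), which includes the free case. So these two families of unitary operators converge strongly as $t\to\pm\infty$ (Cook's method). They are inverse to each other, hence so are their limits, and $\Omega_\pm$ are unitary.

Condition (\ref{asymp}) now reads $e^{itH}u(t)\to\Omega_\pm\phi_\pm$. Put $f=\Omega_-\phi_-$. The solutions with the required behavior at $-\infty$ are precisely the $u\in Y$ with
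\begin{equation}\label{IE}
u(t)=e^{-itH}f-i\int_{-\infty}^te^{-i(t-s)H}F(u(s))\,ds .
\end{equation}
Continuity in $\Hs$ is automatic, since $F(u)\in L^1(\R;\Hs)$. If $\|f\|\le\delta$ and $\delta$ is small, (\ref{str}) and (\ref{cubic}) make the right side a contraction of the ball $\|u\|_Y\le2C_0\|f\|$. Its fixed point satisfies
\begin{equation}\label{small}
\|u\|_Y\le2C_0\|f\|,\qquad
\|F(u)\|_{(1,2)}+\|u-e^{-itH}f\|_Y\le C\|f\|^3 .
\end{equation}
If $v\in Y$ also solves (\ref{IE}), cut $\R$ into finitely many intervals on which $u$ and $v$ have small $Y$ norm. The same estimates give $u=v$ on each interval in turn, from left to right.

By (\ref{IE}), $e^{itH}u(t)$ has a limit as $t\to+\infty$. This defines $\phi_+$, and
\begin{equation}\label{SF}
S_F(f)=\Omega_+\phi_+=f-i\int_\R e^{itH}F(u(t))\,dt .
\end{equation}
In particular $\|S_F(f)-f\|\le C\|f\|^3$, which gives Theorem \ref{thm:linear}.
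\end{proof}

By (\ref{cubic}) and (\ref{small}), $\|F(u)-F(e^{-itH}f)\|_{(1,2)}\le C\|f\|^5$. Pairing (\ref{SF}) with $f$, we get for $\|f\|\le\delta$ the small amplitude expansion
\begin{equation}\label{Born}
i\big\langle(S_F-\id)(f),f\big\rangle
=\int_\R\big\langle W\ast|e^{-itH}f|^2,|e^{-itH}f|^2\big\rangle\,dt+O(\|f\|^6).
\end{equation}

\section{Schr\"odinger Propagator}\label{sec:prop}
Fix a Schwartz function $\phi$ and set
\[
u_\lambda(t)=e^{-itH(\lambda)}\phi,\qquad u_\infty(t)=e^{it\Delta}\phi .
\]
Since $Hf_\lambda=\lambda^{-2}(H(\lambda)f)_\lambda$ for $f\in H^2(\R^3)$, we have
\begin{equation}\label{scale}
(e^{-itH}\phi_\lambda)(x)=u_\lambda(\lambda^{-2}t,\lambda^{-1}x).
\end{equation}
The free solution obeys $\|u_\infty(t)\|_\infty\le\min\{\|\F\phi\|_1,|t|^{-3/2}\|\phi\|_1\}$. Thus $\|u_\infty\|_{(2,\infty)}$ is finite, and so is $\|u_\infty\|_{(4,4)}^2\le\|\phi\|\,\|u_\infty\|_{(2,\infty)}$.

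\begin{prop}\label{prop:key}
There is a constant $C$, depending only on $Q_0$ and $\mu_0$, such that for all $\lambda>0$,
\[
\|u_\lambda-u_\infty\|_{(4,4)}\le C\lambda^{-1/4}\|u_\infty\|_{(2,\infty)} .
\]
\end{prop}

\begin{proof}
By Duhamel's formula,
\[
u_\lambda(t)-u_\infty(t)
=-i\int_0^te^{-i(t-s)H(\lambda)}\big[\lambda^2V_0(\lambda\,\cdot)\,u_\infty(s)\big]\,ds .
\]
The operator $H(\lambda)$ is $H$ with $(Q_0,\mu_0)$ replaced by $(\lambda Q_0,\lambda\mu_0)$. This leaves $\kappa$ unchanged, so (\ref{decay}) holds for $H(\lambda)$ with the same constant. Take $p=4$ there. Since $\|\lambda^2V_0(\lambda\,\cdot)\|_{4/3}=\lambda^{-1/4}\|V_0\|_{4/3}$, we find
\[
\|u_\lambda(t)-u_\infty(t)\|_4
\le C\lambda^{-1/4}\int_\R|t-s|^{-3/4}\|u_\infty(s)\|_\infty\,ds .
\]
Now apply (\ref{HLS}) with $(p,q)=(2,4)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
For $0<\lambda\le\infty$ put
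\[
\rho_\lambda(t,\xi)=\big|\F\big(|u_\lambda(t)|^2\big)(\xi)\big|^2 .
\]
By Proposition \ref{prop:key}, each $|u_\lambda|^2$ belongs to $L^2(\R^{1+3})$, and $|u_\lambda|^2\to|u_\infty|^2$ in that space as $\lambda\to\infty$. Plancherel's theorem gives
\begin{equation}\label{rho}
0<\int_{\R^{1+3}}\rho_\lambda=\|u_\lambda\|_{(4,4)}^4<\infty,
\qquad \rho_\lambda\to\rho_\infty\ \text{ in }L^1(\R^{1+3}).
\end{equation}
Convolution with $e^{-\mu r}/r$ is the operator $4\pi(\mu^2-\Delta)^{-1}$, so
\begin{equation}\label{Planch}
\Big\langle\frac{e^{-\mu r}}{r}\ast g,g\Big\rangle
=4\pi\int_{\R^3}\frac{|\F g(\xi)|^2}{\mu^2+|\xi|^2}\,d\xi,
\qquad \mu>0,\quad g\in\Hs .
\end{equation}
Take $f=\varepsilon\phi_\lambda$ in (\ref{Born}), where $\varepsilon\ne0$ is real and $\|f\|=|\varepsilon|\lambda^{3/2}\|\phi\|\le\delta$. Use (\ref{scale}) and (\ref{Planch}), and divide by $\varepsilon^4\lambda^5$. The result is
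\begin{equation}\label{master}
\frac{i}{\varepsilon^3\lambda^5}
\big\langle(S_F-\id)(\varepsilon\phi_\lambda),\phi_\lambda\big\rangle
=\int_{\R^{1+3}}\frac{4\pi Q_1\,\rho_\lambda(t,\xi)}{\mu_1^2+\lambda^{-2}|\xi|^2}\,d(t,\xi)
+O(\varepsilon^2\lambda^4),
\end{equation}
with an implied constant independent of $\varepsilon$ and $\lambda$. Both parts of the theorem come from this identity.

\begin{proof}[Proof of (i)]
Choose $\varepsilon=\lambda^{-3}$, which is allowed for large $\lambda$. The left side of (\ref{master}) becomes the expression under the limit in (\ref{recon1}), and the error is $O(\lambda^{-2})$. The weight $(\mu_1^2+\lambda^{-2}|\xi|^2)^{-1}$ is at most $\mu_1^{-2}$ and tends to $\mu_1^{-2}$ pointwise. By (\ref{rho}) and dominated convergence, the integral tends to $4\pi Q_1\mu_1^{-2}\|u_\infty\|_{(4,4)}^4$.
\end{proof}

\begin{proof}[Proof of (ii)]
By (\ref{Planch}),
\[
\Psi_1(\alpha)=4\pi\int_{\R^{1+3}}\frac{\alpha}{|\alpha|+|\xi|^2}\,\rho_b(t,\xi)\,d(t,\xi).
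\]
For $\xi\ne0$ the fraction has modulus less than $1$, and it is odd and strictly increasing in $\alpha$. By (\ref{rho}), $\Psi_1$ is finite, odd and strictly increasing.

Choose $\lambda=b$ in (\ref{master}), divide by $b^2$ and let $\varepsilon\to0$. As $b^2\mu_1^2=|Q_1|$, the limit $a$ exists and equals $\Psi_1(Q_1)$. Thus $\Psi_1(s)\le|a|$ if and only if $s\le|Q_1|$. It follows that $m_0$ is the integer part of $|Q_1|$ and that $q_1,q_2,\dots$ are the binary digits of its fractional part. This is (\ref{recon2}).
\end{proof}

\begin{rem}
The limit in (\ref{recon1}) is attained with error $O(\lambda^{-1/4})$. Indeed, Proposition \ref{prop:key} gives this rate in (\ref{rho}), the weight differs from $\mu_1^{-2}$ by at most $\mu_1^{-4}\lambda^{-2}|\xi|^2$, and
\[
\int_{\R^{1+3}}|\xi|^2\rho_\infty
=\big\|\nabla|u_\infty|^2\big\|_{(2,2)}^2
\le4\|\nabla\phi\|^2\|u_\infty\|_{(2,\infty)}^2<\infty .
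\]
\end{rem}

\appendix
\section{Time Decay for the Yukawa Potential}\label{app}
We prove Proposition \ref{prop:decay}. The estimate itself, the use of the Born series and the bound (\ref{mass}) are due to Rodnianski--Schlag \cite{RS}. We sum the series at negative energies and reach $e^{-itH}$ through the heat semigroup, so no Rollnik norm has to be estimated. For general decay results without a Rollnik condition, see Beceanu--Goldberg \cite{BG}.

\begin{proof}[Proof of Proposition \ref{prop:decay}]
(Step I.) The mean of $|x-y|^{-1}$ over the sphere $|y|=s$ is $1/\max\{s,|x|\}\le1/s$. Therefore
\begin{equation}\label{Kato}
\int_{\R^3}\frac{|V_0(y)|}{4\pi|x-y|}\,dy\le|Q_0|\int_0^\infty e^{-\mu_0s}\,ds=\kappa,
\qquad x\in\R^3 .
\end{equation}
For $k>0$ the operator $R_k=(k^2-\Delta)^{-1}$ has kernel $G_k(|x-y|)$, where
\begin{equation}\label{Green}
G_k(\ell)=\frac{e^{-k\ell}}{4\pi\ell}
=\int_0^\infty e^{-k^2z}(4\pi z)^{-3/2}e^{-\ell^2/(4z)}\,dz .
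\end{equation}
By (\ref{Kato}), $R_kV_0$ has norm at most $\kappa<1$ on $L^\infty$. If $\psi\in H^2(\R^3)\subset L^\infty$ and $(H+k^2)\psi=f$, then $\psi=R_kf-R_kV_0\psi$, and so
\begin{equation}\label{Neumann}
\psi=\sum_{n=0}^\infty(-R_kV_0)^nR_kf\quad\text{in }L^\infty .
\end{equation}
The case $f=0$ shows that $H$ has no negative eigenvalue. Its essential spectrum is $[0,\infty)$ by Weyl's theorem, because $V_0\in L^2(\R^3)$. Hence $H\ge0$.

(Step II.) Let $f,g\in L^1\cap\Hs$. For $x_0,\dots,x_{n+1}\in\R^3$ put $r_j=|x_j-x_{j+1}|$, $\ell=r_0+\dots+r_n$ and
\[
w_n=4\pi\ell\;\overline{g(x_0)}\,f(x_{n+1})\,
\frac{\prod_{j=1}^n(-V_0(x_j))}{\prod_{j=0}^n(4\pi r_j)} .
\]
Writing out the kernels in (\ref{Neumann}) gives
\begin{equation}\label{resolvent}
\big\langle(H+k^2)^{-1}f,g\big\rangle=\sum_{n=0}^\infty\int G_k(\ell)\,w_n,
\end{equation}
where the $n$th integral is over $x_0,\dots,x_{n+1}$. The convergence is absolute, since $\int G_k(\ell)|w_n|\le\kappa^n\big\|R_k|f|\big\|_\infty\|g\|_1$.

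To bound $\int|w_n|$, split $\ell$ into its $n+1$ summands. The summand $r_m$ cancels the factor $1/r_m$ that links $x_m$ to $x_{m+1}$. Integrate successively in $x_m,x_{m-1},\dots,x_1$, and then in $x_{m+1},\dots,x_n$. By (\ref{Kato}), each of these $n$ integrations contributes a factor at most $\kappa$. Consequently
\begin{equation}\label{mass}
\sum_{n=0}^\infty\int|w_n|\le\sum_{n=0}^\infty(n+1)\kappa^n\|f\|_1\|g\|_1
=\frac{\|f\|_1\|g\|_1}{(1-\kappa)^2}.
\end{equation}

(Step III.) We claim that
\begin{equation}\label{heat}
\langle e^{-zH}f,g\rangle=(4\pi z)^{-3/2}\sum_{n=0}^\infty\int e^{-\ell^2/(4z)}\,w_n,
\qquad \operatorname{Re}z\ge0,\quad z\neq0 .
\end{equation}
Both sides are continuous on this set and holomorphic in its interior. On the left this follows from $H\ge0$, and on the right from (\ref{mass}) and $|e^{-\ell^2/(4z)}|\le1$. By (\ref{Green}), (\ref{resolvent}) and Fubini's theorem, their restrictions to $z>0$ have the same absolutely convergent Laplace transform at every $k^2>0$. So they agree for $z>0$, and the claim follows by analytic continuation.

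Setting $z=it$ in (\ref{heat}) and using (\ref{mass}), we obtain (\ref{decay}) for $p=\infty$. The case $p=2$ holds by unitarity, and the Riesz--Thorin theorem gives the rest.
\end{proof}

\end{document}
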